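\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\def\Gr{{\rm Gr}}
\def\M{{\mathcal{M}}}
\def\N{{\mathcal{N}}}
\def\R{{\mathbb{R}}}
\def\env{{\rm env}}
\def\oPi{{\mathring{\Pi}}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the faces of the $m=2$ amplituhedron, via Gale duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lam showed that the face poset of the $m=2$ amplituhedron is an upper order ideal in the poset of rank two positroids. We give a short proof that uses only determinants. The same method gives the dimension and the boundary of every face, with no genericity assumption.
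\end{abstract}
\maketitle

\section{Introduction}
The totally nonnegative Grassmannian $\Gr(k,n)_{\geq 0}$ \cite{Pos} consists of the row spans of the real $k\times n$ matrices of rank $k$ that have no negative maximal minor. An $n\times(k+2)$ matrix $Z$ with positive maximal minors maps it to $\Gr(k,k+2)$, and the image is the $m=2$ amplituhedron $A_{n,k,2}$ of Arkani-Hamed and Trnka \cite{AT}. Twistor coordinates place $A_{n,k,2}$ inside $\Gr(2,n)$, where the positroid strata \cite{KLS} cut it into faces.

Lam introduced these faces and determined which are nonempty and how they fit together \cite[Theorems 16 and 23]{Lam}. We reprove both theorems in full, as Theorem~\ref{thm:main} and Proposition~\ref{prop:poset}. The argument of \cite{Lam} follows every positroid cell of $\Gr(k,n)_{\geq 0}$ through the twistor map. It uses the classification of positroids by Grassmann necklaces, the compatibility of positroid envelopes with duality, a largest positroid above each face, and Postnikov's description of the closure of an arbitrary cell.

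Our proof needs none of these, and does not decompose $\Gr(k,n)_{\geq0}$ into cells. Its only outside input is the formula for the Pl\"ucker coordinates of an orthogonal complement. We write the twistor coordinates as the values of one alternating form on the columns of the Gale dual matrix. Over a closed face, this matrix factors into a smaller nonnegative matrix and a list of nonnegative scalars. The size of the smaller matrix decides whether the face is nonempty, and perturbing the two factors separately gives the closure relations. The proof is complete by the end of Section~\ref{sec:faces}. Section~\ref{sec:dim} is a supplement: it extends the semialgebraic description of the faces \cite[Theorem 25]{Lam} from generic $Z$ to all positive $Z$.

Several ingredients have precedents. The observation that certain twistor coordinates expand into terms of one sign goes back to \cite{AT} and is also the basis of \cite[Proposition 19]{Lam}; our Lemma~\ref{lem:rank} is a rank version of \cite[Corollary 20]{Lam}. When both factors are positive, our matrices realize the matroids of \cite[Definition 14]{Lam}. The use of orthogonal complements follows Karp and Williams \cite{KW}.

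The face poset was predicted by {\L}ukowski \cite{Luk}, and the case $k=2$ was studied by Ranestad, Sinn, and Telen \cite{RST}. Koefler, Pavlov, and Sinn \cite{KPS} use the results of \cite{Lam} to prove that $A_{n,k,2}$ is a positive geometry for generic $Z$. According to \cite{LamBall}, the preprint \cite{HJ} shows that $A_{n,k,2}$ is a closed ball. We have not seen that preprint, and it may overlap with Section~\ref{sec:dim}.

Throughout, $1\le k\le n-2$, $\ell:=n-k$, and $[n]:=\{1,\ldots,n\}$. The columns of a matrix $V$ are written $v_1,v_2,\ldots$, its maximal minors $\Delta_K(V)$, and the rank of the columns indexed by $I$ is $r_V(I)$. A matrix with $\ell$ rows is \emph{nonnegative} (resp.\ \emph{positive}) if it has rank $\ell$ and all its $\ell\times\ell$ minors are nonnegative (resp.\ positive).

\section{The amplituhedron in Gale coordinates}
Fix an $n\times(k+2)$ matrix $Z$ with rows $Z_1,\ldots,Z_n$ and positive maximal minors. The \emph{twistor map} sends $C\in\Gr(k,n)_{\geq0}$ to the point $\varphi(C)\in\Gr(2,n)$ with Pl\"ucker coordinates
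\begin{equation}\label{eq:twistor}
\langle ij\rangle:=\det(CZ,Z_i,Z_j)=\sum_{|J|=k}\Delta_J(C)\det(Z_J,Z_i,Z_j).
\end{equation}
Here and below, a subscript that is a set stands for the corresponding vectors in increasing order. The proof of Lemma~\ref{lem:rank} shows that these coordinates never all vanish. So $\varphi$ is continuous, and its image $A_{n,k,2}$ is compact.

The construction has the usual cyclic symmetry. Move the first column of $C$ and the first row of $Z$ to the end, and multiply both by $(-1)^{k-1}$. This relabels their maximal minors and preserves $CZ$, so the columns of $\varphi(C)$ undergo the same operation. As $Z$ is arbitrary, we may therefore relabel $[n]$ cyclically whenever it is convenient.

Multiply the $i$-th coordinate of $C^\perp\subset\R^n$ by $(-1)^i$, for each $i$. The resulting subspace is the row span of an $\ell\times n$ matrix $V$, the \emph{Gale dual} of $C$, which satisfies
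$$
\Delta_{[n]\setminus J}(V)=\Delta_J(C)\qquad\text{for all } J;
$$
see for example \cite[Section 1]{Kar}. Thus $V$ runs over the nonnegative $\ell\times n$ matrices, and we write $\varphi(V)$ for $\varphi(C)$. Define an alternating form on $\R^\ell$, depending on $V$, by
$$
\omega(u,u'):=\sum_{M\subset[n],\ |M|=\ell-2}\Delta_{[n]\setminus M}(Z)\,\det(u,u',v_M).
$$
Then
\begin{equation}\label{eq:omega}
\langle ij\rangle=(-1)^{j-i-1}\,\omega(v_i,v_j).
\end{equation}
To see this, take $i<j$, and match the term of \eqref{eq:twistor} indexed by $J\subset[n]\setminus\{i,j\}$ with the term $M=[n]\setminus(J\cup\{i,j\})$. Sorting $(J,i,j)$ costs one sign for each element of $J$ between $i$ and $j$. Sorting $(i,j,M)$ costs one sign for each element of $M$ between them. Together there are $j-i-1$ such elements.

\begin{lemma}\label{lem:rank}
Let $V$ be nonnegative and $X=\varphi(V)$. Then $r_X(I)=\min(2,r_V(I))$ for every cyclic interval $I\subseteq[n]$.
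\end{lemma}
\begin{proof}
Relabel so that $I=\{1,\ldots,b\}$. Let $v_i$ be the first nonzero column of $V$, and let $v_j$ be the first column outside the line $\R v_i$. If $\det(v_i,v_j,v_M)\neq0$, then every element of $M$ exceeds $j$, so this determinant is a maximal minor of $V$ and is positive. Such an $M$ exists, because $v_i,v_j$ extend to a basis of columns. Hence $\omega(v_i,v_j)>0$.

By \eqref{eq:omega}, the columns $x_i,x_j$ are independent, $x_h=0$ for $h<i$, and $x_h\in\R x_i$ for $h<j$. So both sides of the claimed equality are $0$ if $b<i$, are $1$ if $i\le b<j$, and are $2$ if $j\le b$.
\end{proof}

\section{Factoring along a rank two positroid}
We recall the standard description of rank two positroids; see \cite[Section 3]{Lam}. Such a positroid $\N$ consists of a set $L\subset[n]$ of \emph{loops} and a partition of $[n]\setminus L$ into $p=p(\N)\geq2$ \emph{blocks}, each cyclically consecutive in $[n]\setminus L$. Its bases are the pairs of elements from different blocks, and its rank function is
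$$
r_\N(I)=\min(2,\text{ number of blocks meeting } I).
$$
Let $Q_{n,2}$ be the poset of rank two positroids under inclusion of the sets of bases. A pair that is not a basis either contains a loop or lies in a cyclic interval of rank one. Therefore
\begin{equation}\label{eq:order}
\N'\le\N\iff r_{\N'}(I)\le r_\N(I)\text{ for all cyclic intervals } I.
\end{equation}

\begin{definition}[\cite{KLS,Lam}]
The \emph{positroid stratum} $\oPi_\N$ is the set of $X\in\Gr(2,n)$ with $r_X(I)=r_\N(I)$ for all cyclic intervals $I$. The \emph{face} labeled by $\N$ is $A_\N:=A_{n,k,2}\cap\oPi_\N$.
\end{definition}

Each $X$ lies in exactly one stratum. Its loops are the zero columns of $X$, and its blocks are the maximal cyclic runs of proportional columns among the others.

Fix $\N\in Q_{n,2}$, and relabel so that its blocks are $B_1<B_2<\cdots<B_p$. Given a matrix $U$ with $p$ columns and scalars $t=(t_i)_{i\notin L}$, let $U[t]$ be the matrix with $n$ columns whose $i$-th column is
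$$
t_iu_s\ \text{ if } i\in B_s,\qquad\qquad 0\ \text{ if } i\in L.
$$

\begin{lemma}\label{lem:factor}\leavevmode
\begin{enumerate}
\item If $U$ is a positive $\ell\times p$ matrix and all $t_i>0$, then $U[t]$ is nonnegative and $\varphi(U[t])\in A_\N$.
\item If $V$ is nonnegative and $\varphi(V)\in A_{\N'}$ with $\N'\le\N$, then $V=U[t]$ for a nonnegative $\ell\times p$ matrix $U$ and scalars $t_i\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix $U[t]$ has rank $\ell$, and each of its nonzero maximal minors is a maximal minor of $U$ times a product of $t_i$'s. Any two columns of $U$ are independent, so $\min(2,r_{U[t]})=r_\N$. Now apply Lemma~\ref{lem:rank}.

(2) By Lemma~\ref{lem:rank} and \eqref{eq:order}, the columns of $V$ in $L$ vanish, and those in $B_s$ span at most a line. Choose $i_s\in B_s$ so that $u_s:=v_{i_s}$ generates this span. The submatrix $U=(u_1,\ldots,u_p)$ of $V$ still has rank $\ell$, so it is nonnegative. For $i\in B_s$ write $v_i=t_iu_s$, taking $t_i=1$ if $u_s=0$. If $u_s\neq0$, then $u_s$ occurs in some minor $\Delta_K(U)>0$. Replacing $u_s$ there by $v_i$ gives a maximal minor of $V$ equal to $t_i\Delta_K(U)$, and so $t_i\geq0$.
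\end{proof}

The last ingredient is a form of Whitney's density theorem \cite{Whi}. We include the proof.

\begin{lemma}\label{lem:dense}
Every nonnegative $\ell\times p$ matrix $U$ is a limit of positive matrices.
\end{lemma}
\begin{proof}
Any two $\ell$-subsets of $[p]$ are connected by steps that change one element by $\pm1$. So if $U$ is not positive, there are $K$ and $K'=(K\setminus\{s\})\cup\{s'\}$ with $s'=s\pm1$ and $\Delta_K(U)=0<\Delta_{K'}(U)$. Add $\eps u_{s'}$ to $u_s$, with $\eps>0$ as small as we like. Each maximal minor is unchanged or increases by $\eps$ times another one, and $\Delta_K$ becomes positive. Finitely many such steps make $U$ positive.
\end{proof}

\section{The face poset of the $m=2$ amplituhedron}\label{sec:faces}
Let $P_{n,k}:=\{\N\in Q_{n,2}\mid p(\N)\geq n-k\}$.

\begin{theorem}[Lam]\label{thm:main}
Let $Z$ have positive maximal minors and let $\N\in Q_{n,2}$. The face $A_\N$ is nonempty exactly when $\N\in P_{n,k}$, and
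$$
\overline{A_\N}=\bigsqcup_{\N'\le\N}A_{\N'}.
$$
\end{theorem}
\begin{proof}
If $A_\N\ne\emptyset$, then Lemma~\ref{lem:factor}(2) produces an $\ell\times p$ matrix of rank $\ell$, so $p\geq\ell$. If $p\geq\ell$, then the Vandermonde matrix with columns $u_s=(1,s,\ldots,s^{\ell-1})$ is positive, and Lemma~\ref{lem:factor}(1) produces a point of $A_\N$.

Since $A_{n,k,2}$ is compact, a point of $\overline{A_\N}$ lies in some face $A_{\N'}$. Ranks can only drop in a limit, so $\N'\le\N$ by \eqref{eq:order}. Conversely, suppose that $X\in A_{\N'}$ with $\N'\le\N$. Write $X=\varphi(U[t])$ as in Lemma~\ref{lem:factor}(2). By Lemma~\ref{lem:dense}, we may approximate $U$ by positive matrices $U'$, and we approximate $t$ by positive vectors $t'$. The points $\varphi(U'[t'])$ lie in $A_\N$ by Lemma~\ref{lem:factor}(1), and they converge to $X$.
\end{proof}

\begin{example}
Let $n=5$ and $k=2$, and let $\N$ have blocks $\{1,2\},\{3\},\{4\},\{5\}$. The matrix $V=(e_1,0,e_2,0,e_3)$ maps to the face with loops $2$ and $4$. It factors with $U=(e_1,e_2,0,e_3)$ and $t=(1,0,1,1,1)$. Making both factors positive gives $(e_1,\ \eps e_1,\ e_2,\ \eps(e_2+e_3-e_1),\ e_3)$, which maps into $A_\N$ for every $\eps>0$.
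\end{example}

\begin{remark}
Our $P_{n,k}$ is the poset of the same name in \cite{Lam}. There it is defined as the set of positroids $\env(\M^{\downarrow2})$, where $\M$ is the matroid of some $C\in\Gr(k,n)_{\geq0}$. The matroid $\M^{\downarrow2}$ is the rank two truncation of the dual of $\M$, so its rank function is $\min(2,r_V)$. Its envelope is the positroid with the same ranks on cyclic intervals. By Lemma~\ref{lem:rank}, this envelope labels the face containing $\varphi(C)$. So Lam's poset consists of the labels of the nonempty faces, and equals ours by Theorem~\ref{thm:main}. The statistic $e(\N)$ of \cite{Lam} is $p(\N)-(n-k)$, so this also recovers the criterion $e(\N)\geq0$.
\end{remark}

\begin{proposition}[Lam]\label{prop:poset}
The poset $P_{n,k}$ is an upper order ideal of $Q_{n,2}$. Its minimal elements are the $\binom nk$ positroids with $k$ loops and $n-k$ singleton blocks. It is graded of height $2k$, with rank function $d(\N):=2k-n+p(\N)-|L|$.
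\end{proposition}
\begin{proof}
We have $p(\N)\geq\ell$ exactly when there is an $\ell$-subset $K$ all of whose pairs are bases of $\N$. This says that $\N$ lies above the positroid with loops $[n]\setminus K$ and singleton blocks. These positroids are pairwise incomparable, which proves the first two statements.

Consider two moves on $\N$, each of which lowers $d$ by one:
\begin{itemize}
\item[(i)] turn one element of a block of size at least two into a loop;
\item[(ii)] merge two cyclically adjacent blocks.
\end{itemize}
If $\N'<\N$, then some move keeps all the bases of $\N'$. Indeed, if $\N'$ has a loop $i\notin L$, apply (i) to $i$, or (ii) to $\{i\}$ if it is a whole block. Only bases containing $i$ are lost. If the loops agree, merge two adjacent blocks of $\N$ that lie in one block of $\N'$. Hence every cover relation is a move. Finally, $d=0$ on the minimal elements, and $d=2k$ on the maximum, which has $n$ blocks.
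\end{proof}

\section{Dimensions and boundaries of faces}\label{sec:dim}
Nothing above depends on this section. Fix $\N\in P_{n,k}$ with blocks $B_1<\cdots<B_p$. Let $W\subset\R^n$ be the column span of $Z$, and let $\sigma$ be the diagonal matrix with entries $(-1)^i$. By \eqref{eq:twistor}, the columns of $\varphi(C)$ are the vectors $Z_i$ modulo the row span of $CZ$. Hence $\varphi(C)=C^\perp\cap W$, as in \cite{KW}. In particular $C^\perp+W=\R^n$. Also, a $2\times n$ matrix $X$ of rank two with rows in $W$ represents $\varphi(V)$ if and only if
\begin{equation}\label{eq:pi}
X=\pi V\sigma\qquad\text{for some $2\times\ell$ matrix }\pi.
\end{equation}

\begin{lemma}\label{lem:onto}
Every point of $A_\N$ is $\varphi(U[t])$ for some positive $U$ and $t$.
\end{lemma}
\begin{proof}
Write the point as $X=\pi U[t]\sigma$, using Lemma~\ref{lem:factor}(2) and \eqref{eq:pi}. All $t_i$ are positive, since $x_i\neq0$ for $i\notin L$. By \eqref{eq:omega}, after rescaling a row of $X$ and of $\pi$ we have $\det(\pi u,\pi u')=\omega(u,u')$. Put $u_0:=(-1)^{\ell-1}u_p$ and $u_{p+1}:=(-1)^{\ell-1}u_1$, and set
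$$
a_s:=\det(\pi u_s,\pi u_{s+1}),\qquad b_s:=\det(\pi u_{s-1},\pi u_{s+1}).
$$
Every term of $\omega(u_s,u_{s+1})$ is nonnegative, and $a_s\ne0$ because $X\in\oPi_\N$. So $a_s>0$. By Cramer's rule, the column operation
$$
u_s\longmapsto u_s+\eps\,(a_su_{s-1}-b_su_s+a_{s-1}u_{s+1})
$$
preserves $\pi U$, and hence $X$. For small $\eps>0$, it rescales $u_s$ by a positive number and adds positive multiples of both neighbors. It therefore keeps $U$ nonnegative, keeps positive minors positive, and can replace the operation in the proof of Lemma~\ref{lem:dense}. After finitely many steps $U$ is positive, and $X=\varphi(U[t])$ still holds by \eqref{eq:pi}.
\end{proof}

\begin{theorem}\label{thm:semi}
Let $Z$ have positive maximal minors and let $\N\in P_{n,k}$. Then
\begin{enumerate}
\item $A_\N$ is a connected component of $\oPi_\N\cap\Gr(2,W)$;
\item $A_\N$ is a smooth manifold of dimension $d(\N)$;
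\item the Zariski closure $\Sigma_\N$ of $A_\N$ is irreducible, and the interior of $\overline{A_\N}$ in $\Sigma_\N(\R)$ is $A_\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The face is closed in $\oPi_\N\cap\Gr(2,W)$ because $A_{n,k,2}$ is compact. The positive $\ell\times p$ matrices form a connected set, since the positive Grassmannian is an open ball \cite{Pos}. So $A_\N$ is connected by Lemmas~\ref{lem:factor}(1) and~\ref{lem:onto}. For openness we perturb, as in \cite[Lemma 9.4]{GL}. Let $X=\pi U[t]\sigma\in A_\N$ with $U$ and $t$ positive. A nearby point of $\oPi_\N\cap\Gr(2,W)$ has the form $X'=Y[t']\sigma$ with $(Y,t')$ near $(\pi U,t)$. As $\pi$ is surjective, $Y=\pi U'$ for some $U'$ near $U$. Then $U'$ and $t'$ are positive, and $X'=\varphi(U'[t'])\in A_\N$ by \eqref{eq:pi}.

(2) Keep this $X$. Choose $i_s\in B_s$, and write $x_i=\lambda_ix_{i_s}$ for $i\in B_s\setminus\{i_s\}$. Near $X$, the stratum $\oPi_\N$ is defined by the vanishing of the columns in $L$ and of the minors on the pairs $\{i_s,i\}$. These are $n+|L|-p=2k-d(\N)$ scalar equations, with differentials
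$$
dx_i\quad(i\in L),\qquad\qquad\det(x_{i_s},\,dx_i-\lambda_i\,dx_{i_s})\quad(i\in B_s\setminus\{i_s\}).
$$
The corresponding linear forms $w_i$ and $w_i-\lambda_iw_{i_s}$ on $\R^n$ are independent. They vanish on $C^\perp$, the row span of $U[t]\sigma$. Since $C^\perp+W=\R^n$, they remain independent on $W$. So the differentials are independent on $\Gr(2,W)$, which has dimension $2k$. Together with (1), this proves (2).

(3) By Lemmas~\ref{lem:factor}(1) and~\ref{lem:onto}, $\Sigma_\N$ is the closure of the image of the rational map $(U,t)\mapsto\varphi(U[t])$ given by \eqref{eq:omega}, so it is irreducible. It lies in $\Gr(2,W)$ and satisfies $r_X\le r_\N$. Hence $A_\N$ is open in $\Sigma_\N(\R)$ by (1).

It remains to show that no point $X\in A_{\N'}$ with $\N'<\N$ is interior. The non-interior points form a closed set, so by Theorem~\ref{thm:main} we may assume that $\N'$ is obtained from $\N$ by one of the two moves. Call $\langle ij\rangle$ \emph{adjacent} if $i$ and $j$ lie in cyclically adjacent blocks of $\N$. These coordinates do not vanish on the connected set $A_\N$, so the ratio of any two has constant sign there. Write $X=\varphi(U[t])$ as in Lemma~\ref{lem:factor}(2), and deform it as follows.

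If the move makes $i\in B_s$ a loop, replace $t_i=0$ by $\eps$. For $j$ in the next block, $\langle ij\rangle/\langle i_sj\rangle=\pm\eps$. If the move is a merge, relabel so that it merges $B_1$ and $B_2$, and replace $u_1$ by $u_1+\eps u_3$. Then $\langle i_1i_2\rangle/\langle i_2i_3\rangle=\pm\eps$. In both cases the denominator is nonzero at $X$, being adjacent for $\N'$. We obtain a curve through $X$ in $\Sigma_\N(\R)$ that lies outside $\overline{A_\N}$ for small $\eps$ of one sign.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:main} and~\ref{thm:semi}(3), the boundary of $\overline{A_\N}$ is the union of the $\overline{A_{\N'}}$ with $\N'\lessdot\N$ in $P_{n,k}$. By \eqref{eq:order}, we have $\Sigma_{\N'}\cap A_{n,k,2}=\overline{A_{\N'}}$. So these $\Sigma_{\N'}$ are the irreducible components of the Zariski closure of the boundary. Thus the closed faces are exactly the semialgebraic faces in the sense of \cite{Lam}, for every positive $Z$. For generic $Z$, it is also shown in \cite{Lam} that the whole intersection of $\Gr(2,W)$ with the positroid variety of $\N$ has dimension $d(\N)$. We make no claim about other components of that intersection for special $Z$.
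\end{remark}

\end{document}
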